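\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Attractors of projective IFSs]{A short proof of the Barnsley--Vince theorem on projective iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnsley and Vince gave five equivalent conditions for a real projective iterated function system to have an attractor that avoids a hyperplane. This paper gives a short proof of their theorem. The proof rests on one elementary estimate for cross ratios, which needs neither convexity nor connectedness, and the only result it quotes is Hutchinson's form of the contraction mapping theorem. An example shows that the contractivity condition must include an invariance requirement that the original statement omits.
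\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of when finitely many projective transformations of real projective space $\PP^n$ have an attractor that avoids a hyperplane. Barnsley and Vince \cite[Theorem 1]{BV} answered it in topological, geometric, metric and dual terms. Our purpose is to give a simpler proof of their theorem. The terminology is explained in Section~\ref{defsec}.

\begin{theorem}[Barnsley and Vince]\label{main}
For a projective iterated function system (IFS) $\F$ on $\PP^n$, each of the following statements implies the others.
\begin{enumerate}
\item Some attractor of $\F$ avoids a hyperplane.
\item $\F(\overline U)\subset U$ for some nonempty open set $U$ that avoids a hyperplane.
\item $\F(\bigcup_i C_i)\subset\inte(\bigcup_i C_i)$ for some disjoint convex bodies $C_1,\dots,C_q$, $q\ge1$.
\item $\F$ is contractive on $\overline U$ for some nonempty open set $U$ with $\F(\overline U)\subset U$.
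\item Some attractor of the adjoint $\F^t$ avoids a hyperplane.
\end{enumerate}
\end{theorem}

Statement (4) contains a necessary correction. Read literally, its wording in \cite{BV} requires only $\F(\overline U)\subset\overline U$, and then $(4)\Rightarrow(1)$ is false; see Example 1 in Section~\ref{exsec}. The set constructed in \cite{BV} does satisfy $\F(\overline U)\subset U$, and the proof of $(4)\Rightarrow(1)$ there takes for granted that the compact set fixed by $\F$ lies in $U$. We prove the implication under just that assumption. Remark~\ref{liprem} shows that the literal wording can also be kept if the metric is bi-Lipschitz equivalent to the round one. The other four statements are unchanged.

The main difficulty is that the invariant sets may have to be disconnected. In \cite{BV} convex hulls are merged repeatedly until they are disjoint. Each resulting body receives a Hilbert metric, whose contraction is estimated by power series. These metrics are then joined by means of a digraph on pairs of bodies, which is acyclic by the Krein--Rutman theorem. Finally the Jordan form supplies an avoided hyperplane. None of these steps is needed here. We define the metric on the whole invariant set by one formula, and obtain its contraction by tilting one hyperplane slightly. The convex bodies come from dualizing twice, and the avoided hyperplane is a preimage of one that misses a finite set.

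The metric itself is not new. It is the dual form of the Hilbert metric, whose use for contraction goes back to Birkhoff \cite{Bi}. Dubois \cite{D} introduced this form for complex cones, and Zimmer \cite{Z} for domains in flag manifolds. Its conformal analogue was used by Dubois and Rugh \cite{DR} and, for M\"obius IFSs, by Vince \cite{V}. Closest to our Proposition~\ref{metric} is a result of Weisman \cite[Proposition 7.11]{W}, that a relatively compact inclusion of domains contracts Zimmer's metric uniformly. In the form stated in \cite[Theorem 2.8]{TW}, the results of Zimmer and Weisman together yield $(2)\Rightarrow(4)$. We use neither. The single estimate \eqref{key} shows at once that the formula separates points, gives the right topology, and is contracted.

Strictly invariant sets also occur as the multicones of Avila, Bochi and Yoccoz \cite{ABY} and of Bochi and Gourmelon \cite{BG}. That theory gives another route to a contracted metric, through dominated splittings and a sum over all iterates; see \cite[Theorem B]{BG} and \cite[Section 2.1]{BM}. Further credits are in Remark~\ref{creditrem}.

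\section{Organization}

Section~\ref{defsec} gives the definitions and restates (2) as the existence of a compact set that we call a trap. Section~\ref{exsec} has two examples, which are not used in the proof. Section~\ref{dualsec} shows that the dual of a trap is a trap with convex components, and Section~\ref{metricsec} shows that an IFS is contractive on each of its traps. From these two facts, Sections~\ref{firstsec} and~\ref{secondsec} derive
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)\Leftrightarrow(5).
\]
Section~\ref{remsec} collects remarks.

\section{Projective Space, Iterated Function Systems, and Traps}\label{defsec}

\subsection{Projective space}
Let $n\ge1$. A point of $\PP^n$ is a line through the origin of $\R^{n+1}$. We use the same letter for the point and for a unit vector on that line, so $|\ip ax|$ is a continuous function from $\PP^n\times\PP^n$ to $[0,1]$. The \emph{round metric} is $d_\PP(x,y)=\min\|x\pm y\|$. The \emph{hyperplanes} are the sets $a^\perp=\{x:\ip ax=0\}$, and a set \emph{avoids a hyperplane} if it is disjoint from one of them.

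The complement of $p^\perp$ is identified with the affine space $\{v\in\R^{n+1}:\ip vp=1\}$. A subset of $\PP^n$ is \emph{convex} if it is a convex subset of one of these affine spaces. A \emph{convex body} is a compact convex set with nonempty interior. Note that the bodies in statement (3) are not assumed to avoid a common hyperplane.

\subsection{Iterated function systems}
A \emph{projective IFS} $\F$ is a nonempty finite family of maps $f:\PP^n\to\PP^n$, each induced by an invertible matrix $L_f$. Its \emph{adjoint} $\F^t$ consists of the maps $f^t$ induced by the transposes $L_f^t$. We put $\F(B)=\bigcup_{f\in\F}f(B)$ and write $\F^k$ for the $k$-th iterate of this operation, with $\F^0(B)=B$. Limits of compact sets are taken in the Hausdorff metric.

\begin{definition}
An \textbf{attractor} of $\F$ is a nonempty compact set $A=\F(A)$ that has an open neighborhood in which every nonempty compact set $B$ satisfies $\F^k(B)\to A$.
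\end{definition}

\begin{definition}
$\F$ is \textbf{contractive} on $S\subset\PP^n$ if $\F(S)\subset S$ and, for some metric $d$ inducing the topology of $S$ and some $0\le\alpha<1$, we have $d(f(x),f(y))\le\alpha\,d(x,y)$ whenever $x,y\in S$ and $f\in\F$.
\end{definition}

We use \emph{Hutchinson's theorem} \cite{H} in the following form. If $\F$ is contractive on a nonempty compact set $S$, then there is a nonempty compact set $A=\F(A)\subset S$ such that $\F^k(B)\to A$ for every nonempty compact $B\subset S$. The limit is the same for $d$ and for $d_\PP$, since these metrics are uniformly equivalent on the compact set $S$. If $\F$ has only one map, then $A$ is a point.

\subsection{Traps}
\begin{definition}
A \textbf{trap} for $\F$ is a nonempty compact set $K$ that avoids a hyperplane and satisfies $\F(K)\subset\inte K$.
\end{definition}

\emph{Statement (2) holds if and only if $\F$ has a trap.} Indeed, given $U$, let $K$ be a compact neighborhood of $\F(\overline U)$ inside $U$. Given $K$, let $U=\inte K$.

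\section{Examples}\label{exsec}

In both examples $\PP^1=\R\cup\{\infty\}$.\medskip

\noindent\textbf{EXAMPLE 1} [The inclusion in statement (4)]: Let $\F$ consist of the map $f(x)=x+1$, and let $U=(0,\infty)$. Then $f$ maps $\overline U=[0,\infty]$ into itself and halves the metric $|2^{-x}-2^{-y}|$, which induces the usual topology. So $\F$ is contractive on $\overline U$. Every orbit tends to $\infty$, so the only possible attractor is $\{\infty\}$. But each neighborhood of $\infty$ contains a compact set $B=\{x\le-r\}\cup\{\infty\}$, and $0\in f^k(B)$ for all $k\ge r$. Thus $\F$ has no attractor.\medskip

\noindent\textbf{EXAMPLE 2} [No connected trap]: The maps $x/10$ and $(37x-18)/(54x-26)$, taken from \cite[Section 12]{BV}, have the trap $[-0.1,0.1]\cup[0.6,0.8]$. Every trap contains their attracting fixed points $0$ and $2/3$. By Proposition~\ref{metric} below, it then omits their other fixed points $\infty$ and $1/2$. These pairs alternate around $\PP^1$, so no trap is connected.

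\section{The Dual of a Trap}\label{dualsec}

As in \cite{BV}, the \emph{complementary dual} of $X\subset\PP^n$ is
\[
X^*=\{a\in\PP^n:\ip ax\ne0\text{ for all }x\in X\}.
\]

\begin{proposition}\label{dual}
Let $K$ be a trap for $\F$ and let $K'=(\inte K)^*$. Then
\[
\F^t(K')\subset K^*\subset\inte K',
\]
and $K'$ is a trap for $\F^t$ whose connected components are convex.
\end{proposition}

\begin{proof}
If $a\in K'$, $x\in K$ and $f\in\F$, then $\ip{L_f^ta}{x}=\ip{a}{L_fx}\ne0$, because $f(x)\in\inte K$. This is the first inclusion. The subset $K^*$ of $K'$ is open because $K$ is compact, which gives the second. It is nonempty because $K$ avoids a hyperplane.

The complement of $K'$ is open: if $a$ is orthogonal to $x\in\inte K$, then any $b$ close to $a$ is orthogonal to the vector $x-\ip bx b$, which is close to $x$. Also $K'$ avoids $p^\perp$ for any $p\in\inte K$. So $K'$ is a trap for $\F^t$.

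Regard a component $C$ of $K'$ as a subset of the affine space $\{v:\ip vp=1\}$. For each $x\in\inte K$, the affine function $v\mapsto\ip vx$ has a constant nonzero sign on $C$, and hence on the convex hull of $C$. This hull is therefore a connected subset of $K'$, and so it equals $C$.
\end{proof}

\section{A Cross Ratio Metric on a Trap}\label{metricsec}

\begin{proposition}\label{metric}
If $K$ is a trap for $\F$, then $\F$ is contractive on $K$ with respect to a metric that is bi-Lipschitz equivalent to $d_\PP$.
\end{proposition}

\begin{proof}
By Proposition~\ref{dual}, $E=\F^t(K')$ is a nonempty compact subset of $K^*$. Choose $0<\eps\le1/3$ such that $|\ip az|\ge3\eps$ for all $a\in E$ and $z\in K$, and let
\[
W=\{a\in\PP^n:|\ip az|\ge\eps\text{ for all }z\in K\}.
\]
Then $W$ is compact and $E\subset W\subset K'$, so $\F^t(W)\subset E$. Moreover, if $a\in E$ and $v$ is any unit vector, then
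\begin{equation}\label{room}
a+\eps v\ \text{ represents a point of }W,
\end{equation}
because $|\ip{a+\eps v}{z}|\ge2\eps\ge\eps\|a+\eps v\|$ for $z\in K$.

For $x,y\in K$ define
\[
d(x,y)=\max_{a,b\in W}\log R(a,b;x,y),\qquad
R(a,b;x,y)=\left|\frac{\ip ax\,\ip by}{\ip ay\,\ip bx}\right|.
\]
Rescaling any of the four vectors does not change $R$. Clearly $d(x,x)=0$. Taking $a=b$ shows that $d\ge0$, and exchanging $a$ and $b$ shows that $d$ is symmetric. The identity $R(a,b;x,z)=R(a,b;x,y)R(a,b;y,z)$ gives the triangle inequality.

Let $x\ne y$ be points of $K$, let $\delta=d_\PP(x,y)$, and let $f\in\F$. We claim that
\begin{equation}\label{key}
d(f(x),f(y))+\frac{\eps}{4}\,\delta\ \le\ d(x,y)\ \le\ \frac{2}{\eps}\,\delta .
\end{equation}
This will complete the proof, since it gives both $\eps\delta/4\le d(x,y)\le2\delta/\eps$ and
\[
d(f(x),f(y))\le(1-\eps^2/8)\,d(x,y).
\]

Choose the signs of $x$ and $y$ so that $\|x-y\|=\delta$. For $a\in W$ we have
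\[
|\ip ax|\le|\ip ay|+\delta\le(1+\delta/\eps)\,|\ip ay|,
\]
and likewise with $x$ and $y$ exchanged. So $R(a,b;x,y)\le(1+\delta/\eps)^2$ for $a,b\in W$, which gives the right inequality in \eqref{key}.

For the left one, note that $R(a,b;f(x),f(y))=R(f^t(a),f^t(b);x,y)$. Since $f^t(W)\subset E$, there are $a,b\in E$ with
\[
d(f(x),f(y))=\log R(a,b;x,y).
\]
Let $v$ be the unit vector in the span of $x$ and $y$ such that $\ip vy=0$ and $\ip vx$ has the sign of $\ip ax$. If $\theta\le\pi/2$ is the angle between $x$ and $y$, then $|\ip vx|=\sin\theta=\delta\cos(\theta/2)\ge\delta/2$. Replacing $a$ by $a+\eps v$ leaves $\ip ay$ unchanged and adds at least $\eps\delta/2$ to the number $|\ip ax|\le1$. It therefore multiplies $R(a,b;x,y)$ by at least $1+\eps\delta/2$. By \eqref{room},
\[
d(x,y)\ge d(f(x),f(y))+\log(1+\eps\delta/2).
\]
Since $\log(1+s)\ge s/2$ for $0\le s\le1$, this proves \eqref{key}.
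\end{proof}

\section{Proof that $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem \ref{main}}\label{firstsec}

\begin{lemma}\label{onetwo}
\textbf{[Theorem \ref{main} $(1)\Rightarrow(2)$]} If an attractor $A$ of $\F$ avoids a hyperplane, then so does some open set $U\supset A$ with $\F(\overline U)\subset U$.
\end{lemma}

\begin{proof}
Let $N_r$ be the open $r$-neighborhood of $A$. For small $r>0$, the set $\overline{N_r}$ avoids a hyperplane and $\F^m(\overline{N_r})\subset N_{r/2}$ for some $m\ge1$. Choose $r=r_0>r_1>\dots>r_m=r/2$ and put
\[
U=\{x:\F^k(\{x\})\subset N_{r_k}\text{ for }0\le k<m\}.
\]
Then $U$ is open and $A\subset U\subset N_r$. If $x\in\overline U$, then $\F^k(\{x\})\subset\overline{N_{r_k}}$, for $k<m$ by continuity and for $k=m$ by the choice of $m$. Hence, for $f\in\F$ and $0\le k<m$,
\[
\F^k(\{f(x)\})\subset\F^{k+1}(\{x\})\subset\overline{N_{r_{k+1}}}\subset N_{r_k}.
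\]
Thus $f(x)\in U$.
\end{proof}

\begin{lemma}\label{twothree}
\textbf{[Theorem \ref{main} $(2)\Rightarrow(3)$]} If $\F$ has a trap $K$, then it has a trap that is a finite union of disjoint convex bodies.
\end{lemma}

\begin{proof}
By Proposition~\ref{dual}, applied twice, $J=(K')'$ is a trap for $\F$ with compact convex components. Each point of $\inte J$ has a connected neighborhood in $J$, so it is interior to its component. The compact set $\F(J)\subset\inte J$ is therefore covered by the nonempty interiors of finitely many components $C_1,\dots,C_q$. These are disjoint convex bodies, and $\F(\bigcup_iC_i)\subset\F(J)\subset\inte(\bigcup_iC_i)$.
\end{proof}

\section{Proof that $(3)\Rightarrow(4)\Rightarrow(1)\Leftrightarrow(5)$ in Theorem \ref{main}}\label{secondsec}

In each of the next two implications an avoided hyperplane has to be found. The following observation provides it.

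\begin{lemma}\label{pull}
Let $g$ be a projective transformation and $K$ a nonempty compact set. If $g^k(K)$ converges to a finite set, then $K$ avoids a hyperplane.
\end{lemma}

\begin{proof}
Some hyperplane $H$ misses the finite set, because $\R^{n+1}$ is not a finite union of proper subspaces. For large $k$ it also misses $g^k(K)$, and then the hyperplane $g^{-k}(H)$ misses $K$.
\end{proof}

\begin{lemma}\label{threefour}
\textbf{[Theorem \ref{main} $(3)\Rightarrow(4)$]} Let $K$ be the union of disjoint convex bodies $C_1,\dots,C_q$, and let $U=\inte K$. If $\F(K)\subset U$, then $\F(\overline U)\subset U$ and $\F$ is contractive on $\overline U$.
\end{lemma}

\begin{proof}
Since $\overline U\subset K$, it suffices by Proposition~\ref{metric} to show that $K$ avoids a hyperplane. Fix $f\in\F$. The $C_i$ are disjoint, compact and connected, so $f(C_i)\subset\inte C_{\sigma(i)}$ for some map $\sigma$ of $\{1,\dots,q\}$ to itself. The iterate $\tau=\sigma^{q!}$ satisfies $\tau\circ\tau=\tau$. Thus $g=f^{q!}$ sends $C_i$ into $C_{\tau(i)}$, and $C_{\tau(i)}$ is a trap for the one-map IFS $\{g\}$. By Proposition~\ref{metric} and Hutchinson's theorem, $g^k(C_i)$ converges to a point for each $i$. Now apply Lemma~\ref{pull}.
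\end{proof}

\begin{lemma}\label{fourone}
\textbf{[Theorem \ref{main} $(4)\Rightarrow(1)$]} Let $\F$ be contractive on $\overline U$, where $U$ is open and nonempty, and let $A\subset\overline U$ be the set given by Hutchinson's theorem. Then $A$ avoids a hyperplane. If $A\subset U$, and in particular if $\F(\overline U)\subset U$, then $A$ is an attractor.
\end{lemma}

\begin{proof}
For any $f\in\F$ the sets $f^k(\overline U)$ converge to a point, so $\overline U$ avoids a hyperplane by Lemma~\ref{pull}. If $A\subset U$, then $U$ is the neighborhood required in the definition of an attractor. If $\F(\overline U)\subset U$, then $A=\F(A)\subset U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemmas~\ref{onetwo}, \ref{twothree}, \ref{threefour} and~\ref{fourone}, each of the statements (1)--(4) holds exactly when $\F$ has a trap. Applied to $\F^t$, this shows that (5) holds exactly when $\F^t$ has a trap. These two conditions are equivalent by Proposition~\ref{dual}, since $(\F^t)^t=\F$.
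\end{proof}

\section{Remarks}\label{remsec}

\begin{remark}\label{liprem}
Theorem~\ref{main} remains true if statement (4) asks only for $\F(\overline U)\subset\overline U$, but requires the metric to be bi-Lipschitz equivalent to $d_\PP$. Proposition~\ref{metric} supplies such a metric. For the converse, Lemma~\ref{fourone} gives a compact set $A=\F(A)\subset\overline U$ that avoids a hyperplane. Measure distances and neighborhoods by the angle between lines, a Riemannian distance bi-Lipschitz equivalent to $d_\PP$. For some $m\ge1$, each composition $g$ of $m$ maps of $\F$ is $\frac14$-Lipschitz on $U$. So $\|Dg\|\le\frac14$ on $U$, and by continuity on $A$. For small $r$, the set $\overline{N_r}$ then avoids a hyperplane and $\|Dg\|\le\frac13$ on it for all these $g$. Integrating along shortest geodesics to $A$ gives $\F^m(\overline{N_r})\subset N_{r/2}$. The proof of Lemma~\ref{onetwo} needs nothing more, so (2) holds.
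\end{remark}

\begin{remark}\label{creditrem}
The passage from $\F$ to $\F^t$ by the complementary dual is due to Barnsley and Vince \cite[Section 11]{BV}, who use it for $(1)\Leftrightarrow(5)$. Here it also produces the convex bodies and the metric. Duality of multicones is studied in \cite{BZ}, and a convexity statement close to Lemma~\ref{twothree} is mentioned without proof in \cite[Section 4]{BG}. Lemma~\ref{onetwo} is a version of the standard construction of a trapping neighborhood of an attractor, as in Conley's theory \cite{C}. The idea of gaining a contraction factor by perturbing within the room left by a strict inclusion is familiar from the Earle--Hamilton theorem \cite{EH}. It does not give a sharp factor, as the arguments of \cite{Bi,D,DR} do, but Theorem~\ref{main} does not need one.
\end{remark}

\end{document}
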